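\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\smin}{\operatorname{min}_{\delta}}

\title[Folded Hessians and Gauss maps]{Folded Hessians and the simplification of Gauss maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed two-sided hypersurface of Euclidean space, in any dimension, is a $C^1$-limit of hypersurfaces whose Gauss maps have only folds. The same holds for gradient maps of functions. The main tool is a function on a cylinder whose Hessian changes index without cusps, which we insert repeatedly along a flag of foliations of a thickened torus. Two-sidedness cannot be dropped: using Adams' computation of the real $K$-theory of projective spaces, we show that for $n\geq 3$ every projective hedgehog in $\R^{n+1}$ has singularities other than cuspidal edges.
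\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singularities of the Gauss map}

The Gauss map of a closed connected hypersurface $M^n\subset\R^{n+1}$ is singular unless $M$ is convex. Its simplest singularity is the \emph{fold}, with local model $(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-1},x_n^2)$. Many others occur generically: cusps in codimension two, points of corank two in codimension three, and, from $n=6$ on, singularities with moduli (see \cite{AGV}). The simplification problem for Gauss maps asks whether the hypersurface can be deformed so that only folds remain.

For arbitrary smooth maps, Eliashberg \cite{El} reduced the analogous problem to homotopy theory. Arnold raised the question of removing singularities of wave fronts by Legendrian isotopy (see \cite{FP}, where it is shown that they cannot always all be removed). Entov \cite{En} developed a surgery for the simplest Lagrangian and Legendrian singularities. \'Alvarez-Gavela \cite{AG2} then proved, in all dimensions, that a front can be made to have only cuspidal edges whenever there is no homotopical obstruction.

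These theorems do not settle the problem for Gauss maps. The Legendrian lift of a hypersurface has two fronts, the hypersurface itself and its projective dual, and the singularities of the Gauss map are those of the dual. One can apply \cite{AG2} to the dual front, but one then loses control of the first front, which must remain smooth.

For surfaces there is a large literature on the cusps of the Gauss map and the global relations between them \cite{BW,BGM,Ar,Pa1,Pa2,KU}. For $n\geq3$ we know of no general method for removing singularities of the Gauss map, even those of corank two. Our main result is that everything but the folds can be removed.

\begin{thmintro}\label{thm:gauss}
Let $M$ be a closed manifold of dimension $n$. Every two-sided immersion $M\to\R^{n+1}$ is a $C^1$-limit of smooth immersions whose Gauss maps have only folds. Every two-sided immersion $M\to\RP^{n+1}$ is a $C^1$-limit of smooth immersions whose dual fronts have only cuspidal edges.
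\end{thmintro}

In particular, every closed embedded hypersurface of $\R^{n+1}$ is isotopic to one with at least $n-1$ non-zero principal curvatures at each point.

One-sided hypersurfaces behave differently. A \emph{projective hedgehog} in $\R^{n+1}$ is the envelope of the hyperplanes $\langle x,\cdot\rangle=h(x)$, $x\in S^n$, where $h$ is a smooth odd function. Langevin, Levitt and Rosenberg \cite{LLR} asked, in $\R^3$, whether a generic projective hedgehog can be free of swallowtails (see also \cite{MM}). We answer the corresponding question in every higher dimension.

\begin{thmintro}\label{thm:onesided}
Let $n\geq3$. No one-sided immersion $\RP^n\to\RP^{n+1}$ has a dual front with only cuspidal edges, and no projective hedgehog in $\R^{n+1}$ has only cuspidal edges.
\end{thmintro}

\subsection{Folded Hessians}

Theorem~\ref{thm:gauss} is a special case of a statement about functions. A \emph{Hessian operator} on a manifold $M$ assigns to each smooth function $h$ a field $A_h$ of quadratic forms on $TM$, given in local coordinates by
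\[
A_h=D^2h+Q(z,h,dh)
\]
for some smooth $Q$. A field of quadratic forms is \emph{folded} if, wherever it degenerates, its determinant has non-zero derivative along its kernel (see Definition~\ref{dfn:folded}).

\begin{thmintro}\label{thm:hessian}
For any Hessian operator on a closed manifold $M$, the functions $h$ such that $A_h$ is folded are $C^1$-dense in $C^\infty(M)$.
\end{thmintro}

For example, given a Lagrangian distribution on $T^*M$ transverse to the fibres, any graph of an exact $1$-form can be $C^0$-approximated by \emph{graphs} having only fold tangencies with it. The flat case reads as follows.

\begin{corintro}\label{cor:gradient}
On a compact subset of $\R^n$, every smooth function is a $C^1$-limit of polynomials whose gradient maps have only folds on that subset.
\end{corintro}

As in the constructions of Nash \cite{Na} and Gromov \cite{Gr}, we add rapid oscillations to $h$, one direction at a time. Each of them creates a family of parallel folds. The difficulty is that these cross the folds created earlier, and worse singularities appear at the crossings. In Section~\ref{sec:models} we construct a function on the cylinder which resolves the crossing of one fold with a whole periodic family.

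To use this model we need coordinates which are all periodic, except for one. We obtain them in Section~\ref{sec:flag}. By holonomic approximation \cite{EM}, in the refined form of \cite{AG1}, we may assume that $A_h$ is positive definite outside finitely many disjoint balls. We enclose each ball in a copy of $[-1,1]\times\T^{n-1}$, where $\T=\R/\Z$, and argue there by induction on the coordinates. Theorem~\ref{thm:onesided} is proved independently in Section~\ref{sec:onesided}.

\begin{rem}
For $n\geq3$ one cannot replace $C^1$ by $C^2$ in these results, since a transverse intersection of $A_h$ with the stratum of forms of corank two survives any $C^0$-small change of $A_h$.
\end{rem}

\section{Folded Hessians on the cylinder}\label{sec:models}

\subsection{Folded fields of quadratic forms}

Let $A$ be a smooth field of quadratic forms on a manifold, and let $w\in\ker A_p$. The number $(\del_wA)(w,w)$, computed in local coordinates, is the derivative along $w$ of $A(\tilde w,\tilde w)$ for any vector field $\tilde w$ extending $w$. It is therefore independent of the coordinates.

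\begin{dfn}\label{dfn:folded}
The field $A$ is \emph{folded at $p$} if $(\del_wA)(w,w)\neq0$ for every non-zero $w\in\ker A_p$. It is \emph{folded} if this holds at every point.
\end{dfn}

This is an open condition on the $1$-jet of $A$, and it is preserved when $A$ is multiplied by a nowhere vanishing function. A cubic form on a plane has a non-trivial zero, so the condition forces $\dim\ker A_p\leq1$. When the kernel is a line $\R w$, it says that $d(\det A)(w)\neq0$. Hence $D^2f$ is folded exactly when $\nabla f$ has only folds. Equivalently, the front $z\mapsto(\nabla f,\langle z,\nabla f\rangle-f)$, which is dual to the graph of $f$, has only cuspidal edges \cite{AGV}.

In the rest of this section, $(x,y)$ are coordinates on the plane or on $\T\times\R$, and $B$ denotes a quadratic form with constant entries $B_{xx},B_{xy},B_{yy}$. To \emph{rescale $f$ by $l>0$} is to replace it with $l^{-2}f(lx,ly)$. This does not change the values of $D^2f$, and it preserves the property that $B+D^2f$ is folded.

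\subsection{Creases and slow isotopies}

Let $m\colon\R\to\R$ be the smooth function which equals $\max(r,0)$ for $|r|\geq1$, and for which $m''(r)$ is a constant multiple of $\exp(-1/(1-r^2))$ on $(-1,1)$. Note that $|m'''|\geq m''$ for $|r|\geq1/2$. Given functions $f_0,f_1$ and $\delta>0$, set $t=f_0-f_1$ and
\[
\smin(f_0,f_1)=f_0-\delta\,m(t/\delta).
\]
This function agrees with $\min(f_0,f_1)$ where $|t|\geq\delta$. Its Hessian is
\begin{equation}\label{eq:min}
(1-m')D^2f_0+m'D^2f_1-\delta^{-1}m''\,dt^2,
\end{equation}
where $m'$ and $m''$ are evaluated at $t/\delta$.

\begin{lem}\label{lem:crease}
Let $Z$ be a compact set and let $B$ range over a compact set of forms. Assume that, along $Z\cap\{t=0\}$, we have $dt\neq0$ and the forms $B+D^2f_0$ and $B+D^2f_1$ are positive definite. Then, for $\delta$ small enough, $B+D^2\smin(f_0,f_1)$ is folded on $Z\cap\{|t|\leq\delta\}$ for all these $B$.
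\end{lem}

\begin{proof}
By \eqref{eq:min}, the field has the form $A=P-\mu\,dt^2$, where $\mu=m''/\delta$ and $P$ stays in a compact set of positive definite forms. Suppose that $w$ is a unit vector in $\ker A$. Then $\mu=1/P^{-1}(dt,dt)$ and $P(w,w)=\mu\,dt(w)^2$. So $\mu$ and $|dt(w)|$ lie between two positive constants independent of $\delta$. Since $\mu$ is bounded,
\[
(\del_wA)(w,w)=-\delta^{-2}m'''\,dt(w)^3+O(1).
\]
As $m''=\delta\mu$ is small, we have $|t/\delta|\geq1/2$, and hence $|m'''|\geq\delta\mu$. The first term thus has size at least a constant times $1/\delta$, and the sum is non-zero.
\end{proof}

Let $J\subset\R$ be a compact interval, possibly a point. We call $G\colon\T\to\R$ \emph{$J$-regular} if $G''$ has no critical value in $J$ and takes values on both sides of $J$. Then $G''$ takes each value in $J$ the same number of times. We call this number the \emph{multiplicity} of $G$.

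\begin{lem}\label{lem:isotopy}
Let $G_0$ and $G_1$ be $J$-regular with the same multiplicity. Let $B$ range over a compact set of forms with $B_{yy}\neq0$ and $-\det B/B_{yy}\in J$. There is a smooth function $H$ on $\T\times\R$, equal to $G_0(x)$ for $y\leq0$ and to $G_1(x)$ for large $y$, such that $B+D^2H$ is folded for all these $B$.
\end{lem}

\begin{proof}
We first join $G_0$ to $G_1$ through $J$-regular functions. Put $g_i=G_i''$, and enlarge $J$ slightly. The set $g_i^{-1}(J)$ consists of arcs which are mapped diffeomorphically onto $J$, with alternating orientations. So there is an orientation preserving diffeomorphism $\phi$ of $\T$ such that $g_0\circ\phi=g_1$ on $g_1^{-1}(J)$, and such that these two functions lie on the same side of $J$ elsewhere. Move $g_0$ to $g_0\circ\phi$ by an isotopy of $\T$, and then linearly to $g_1$. This gives a smooth path $g_\tau$, $\tau\in[0,1]$, of functions without critical values in $J$. We take it to be constant near its ends.

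To correct the mean value $e_\tau=\int g_\tau$, choose smooth families of non-negative functions $b^+_\tau$ and $b^-_\tau$ of integral $1$, supported where $g_\tau$ is above $J$ and below $J$ respectively. Choose also a smooth function $q_\tau\geq|e_\tau|$ vanishing near the ends. Then
\[
g_\tau+(q_\tau-e_\tau)b_\tau^+-q_\tau b^-_\tau
\]
has mean zero and no critical value in $J$. Integrating twice gives the path $G_\tau$, which we extend by constants to $\tau\in\R$.

The field $B+G_\tau''\,dx^2$ degenerates where $G''_\tau=-\det B/B_{yy}$, and $G'''_\tau\neq0$ there. Its kernel is not vertical, since $B_{yy}\neq0$. So this field is folded for each $\tau$. By openness and compactness, $H(x,y)=G_{\epsilon y}(x)$ has the required property for small $\epsilon>0$.
\end{proof}

\subsection{Changing the index without cusps}

If $G$ is a periodic function, the Hessian of $G(x)+y^3$ vanishes where the line $\{y=0\}$ meets the lines $\{G''=0\}$. The next result avoids these crossings.

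\begin{prop}\label{prop:index}
There are smooth functions $K_0$ on $\T\times\R$, $G_0$ on $\T$ and $\gamma$ on $\R$, and a constant $\Gamma>0$, such that $D^2K_0$ is folded and, for large $\pm y$,
\[
K_0(x,y)=G_0(x)+\gamma(y),\qquad\gamma''(y)=\pm\Gamma .
\]
\end{prop}

\begin{proof}
We work with period $2$ in $x$, and rescale in the last step.

\emph{Step 1: a perturbed sawtooth.}
Put $c=1/100$. Let $\alpha(y)$ be a smooth odd non-decreasing function, equal to $y$ on $[-3c,3c]$ and constant on $[4c,\infty)$. Let $\gamma(y)$ be a smooth odd function vanishing on $[-c,c]$, with $\gamma''\geq0$ on $[0,\infty)$ and $\gamma''=\Gamma$ on $[2c,\infty)$. For $j\in\Z$ and a large constant $\Lambda$, define on the strip $|x-j|\leq1$
\[
f_j=(-1)^j(\Lambda+\alpha^2)(x-j)+\alpha\,e^{x-j}+\gamma .
\]
The Hessian of $f_j$ does not depend on $\Lambda$. For $|y|\leq3c$ it is
\[
\begin{pmatrix}
y\,e^{x-j}&e^{x-j}+2(-1)^jy\\
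e^{x-j}+2(-1)^jy&2(-1)^j(x-j)+\gamma''
\end{pmatrix}.
\]
We record three properties.
\begin{itemize}
\item[(i)] For $|y|\leq c$, every convex combination of the $D^2f_j$ has negative determinant. Indeed, the diagonal entries are bounded in absolute value by $0.03$ and $2$, and the other entry exceeds $0.34$.
\item[(ii)] For $y>0$, the $xx$ entry $\alpha e^{x-j}$ is positive. We fix $\Gamma$ so large that $D^2f_j$ is positive definite for $y\geq2c$.
\item[(iii)] Let $j\in\{0,1\}$ and $1/4\leq x\leq3/4$. The $yy$ entry is at least $1/2$ for $-c\leq y\leq2c$, and all entries are positive for $c/2\leq y\leq2c$.
\end{itemize}

On the strip $0\leq x\leq1$ we have
\[
t=f_0-f_1=(\Lambda+\alpha^2)(2x-1)+\alpha\,(e^x-e^{x-1}),
\]
so $t/(2\Lambda)$ tends to $x-1/2$ in $C^1$ as $\Lambda\to\infty$. For large $\Lambda$ and $\delta\leq1$, the zone $\{|t|\leq\delta\}$ therefore lies in $\{3/8<x<5/8\}$. By (ii) and (iii), both $D^2f_0$ and $D^2f_1$ are positive on the nearly vertical line $\ker dt$ at the points of this zone with $y\geq-c$.

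Set $K_1=\smin(f_0,f_1)$ on this strip. It equals $f_0$ near $x=0$ and $f_1$ near $x=1$. The operation $(Sf)(x,y)=-f(x-1,-y)$ takes $f_j$ to $f_{j+1}$. So $K_1$ extends to a smooth $S$-invariant function on the plane, which has period $2$ in $x$. On the strip $-1\leq x\leq0$, its Hessian is a convex combination of $D^2f_{-1}$ and $D^2f_0$, plus a non-negative form.

We claim that
\begin{equation}\label{eq:band}
\det D^2K_1<0\quad\text{for }|y|\leq c .
\end{equation}
By symmetry it suffices to consider $0\leq x\leq1$. Where $|t|\geq\delta$, this is (i). Where $|t|\leq\delta$, the form \eqref{eq:min} takes a negative value by (i), and it is positive on $\ker dt$.

Note that $t$ and all the Hessians above are independent of $y$ for $y\geq4c$. The same will be true of the function $u$ below. We may therefore argue on $\{y\geq-c\}$ as on a compact set.

\emph{Step 2: level curves along which the Hessian is positive.}
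Let $\chi(x)\in[0,1]$ be supported in $(1/4,3/4)$ and equal to $1$ on $[3/8,5/8]$. Let $\sigma\colon\R\to[-1,1]$ be smooth and non-decreasing, with $\sigma(r)=r/2$ on $[-1,1]$. For $0<\lambda<c/8$, define a function of period $2$ by
\[
u=\alpha(y)-\lambda\,\chi(x)\,\sigma(t/\delta)\ \text{ for }0\leq x\leq1,
\qquad u=\alpha(y)\ \text{ for }-1\leq x\leq0 .
\]
We claim that, if $\Lambda$ is large, $\lambda$ is small, and then $\delta$ is small,
\begin{equation}\label{eq:leaves}
D^2K_1\text{ is positive definite on }\ker du\quad\text{for }y\geq c/2 .
\end{equation}
At a critical point of $u$, this refers to the whole tangent plane.

Consider first a point outside the zone $\{0\leq x\leq1,\ |t|\leq\delta\}$ and its translates by the period. If $y\geq2c$, then $D^2K_1$ is positive definite by (ii). So assume $y\leq2c$. Off the support of $\chi$, the line $\ker du$ is horizontal, and (ii) applies again. On the support of $\chi$ we have
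\[
du=dy+O(\lambda)-\nu\,\bigl(dx+O(1/\Lambda)\bigr)\quad\text{for some }\nu\geq0 .
\]
So $\ker du$ is within an angle $O(\lambda+1/\Lambda)$ of the line spanned by $(1,\nu)$, uniformly in $\delta$. By (iii), $D^2f_0$ and $D^2f_1$ are positive on a fixed conical neighbourhood of the cone $\{dx\,dy\geq0\}$. This gives \eqref{eq:leaves} at such points.

Now fix $\Lambda$ and $\lambda$. In the zone we have $du=\alpha'dy-\frac{\lambda}{2\delta}dt$, so a unit vector $v\in\ker du$ satisfies $dt(v)=O(\delta)$. The last term of \eqref{eq:min} is then $O(\delta)$ on $v$. The sum of the other two is bounded below by a positive constant, since $v$ is close to $\ker dt$. This proves \eqref{eq:leaves}, and we fix $\delta$.

\emph{Step 3: corrugating along these curves.}
Put $v_0=3c/4$ and $\Omega=\{u\geq v_0\}$. Since $|u-\alpha|<c/8$, the set $\Omega$ lies in $\{y>c/2\}$, and its complement and boundary lie in $\{y<c\}$. By \eqref{eq:leaves} and compactness, there is $C>0$ such that $D^2K_1+C\,du^2$ is positive definite on $\Omega$.

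Choose regular values $v_1<\dots<v_r$ of $u$, with $v_1>v_0$ and $v_r>\max u$. Let $F$ be the continuous function which vanishes on $(-\infty,v_0]$ and satisfies $F'(v)=C(v-v_i)$ on $(v_i,v_{i+1})$. On $\{v_i\leq u\leq v_{i+1}\}$, the Hessian of $K_1+F(u)$ is
\[
D^2K_1+F'(u)\,D^2u+C\,du^2 .
\]
It is positive definite if all the gaps $v_{i+1}-v_i$ are small enough. For $i\geq1$, the derivative $F'$ jumps down at $v_i$. So near $\{u=v_i\}$ the function $K_1+F(u)$ is the minimum of two smooth functions satisfying the hypotheses of Lemma~\ref{lem:crease}. We smooth it by that lemma. This amounts to smoothing $F$.

It remains to treat $v_0$, where $F''$ jumps from $0$ to $C$. Let $\rho$ be a smooth function vanishing on $(-\infty,-1]$, with $\rho'>0$ on $(-1,1)$ and $\rho(v)+\rho(-v)=1$. Near $v_0$, replace $F''$ by $C\rho((v-v_0)/\epsilon)$. Beyond $v_0+\epsilon$ this only changes $F$ by a constant. On $\{|u-v_0|\leq\epsilon\}$ the Hessian becomes
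\[
A=D^2K_1+O(\epsilon)+C\rho\,du^2 .
\]
Let $w$ be a unit vector in $\ker A$. By \eqref{eq:band} and the choice of $C$, the value of $\rho$ then lies in a fixed compact subset of $(0,1)$, so $\rho'$ is bounded away from zero. By \eqref{eq:leaves}, so is $|du(w)|$. Hence
\[
(\del_wA)(w,w)=\epsilon^{-1}C\rho'\,du(w)^3+O(1)
\]
is non-zero for small $\epsilon$.

We have obtained a smooth function with folded Hessian on $\{y\geq0\}$, equal to $K_1$ for $y\leq c/2$. We extend it to the plane by $S$-invariance.

\emph{Step 4: matching the two ends.}
This function has the form $G_0(x)+\gamma(y)$ for $y\geq4c$, and $-G_0(x-1)+\gamma(y)$ for $y\leq-4c$. Its Hessian is folded, so $G_0''$ has only simple zeros. Having mean zero, $G_0''$ changes sign. After rescaling to period $1$, the profiles at the two ends are thus $\{0\}$-regular, with the same multiplicity. Lemma~\ref{lem:isotopy}, applied with $B=-\Gamma\,dy^2$ and with $y$ reversed, lets us replace the lower profile by the upper one for very negative $y$.
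\end{proof}

\subsection{The three models}

We now collect the functions used in Section~\ref{sec:flag}. The function $G$ is the basic oscillation, $K$ carries it across a fold, and $L$ switches it off.

\begin{prop}\label{prop:models}
Let $\eta>0$ and $R\geq1$. There are smooth functions $G$ on $\T$ and $K,L$ on $\T\times\R$, and a number $y_0>0$, with the following properties.
\begin{itemize}
\item[(a)] The function $\beta+G''$ has only simple zeros whenever $|\beta|\leq R$.
\item[(b)] On each of the two ends $\{\pm y\geq y_0\}$, the function $K$ is the sum of $G(x)\pm\eta y^2/2$ and an affine function of $y$. The field $B+D^2K$ is folded whenever $B_{yy}=0$ and $|B_{xx}|,|B_{xy}|\leq R$.
\item[(c)] We have $L=G(x)$ for $y\leq0$ and $L=0$ for $y\geq y_0$. The field $B+D^2L$ is folded whenever the eigenvalues of $B$ lie in $[1/R,R]$.
\end{itemize}
\end{prop}

\begin{proof}
Take $K_0$ and $G_0$ from Proposition~\ref{prop:index}, with the stated form for $|y|\geq y_1-1$. Set $G=aG_0$ for a large constant $a$. As $G_0''$ has simple zeros, $G$ is $[-R,R]$-regular, which gives (a).

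Set $K=aK_0$ for $|y|\leq y_1$. Extend it to the ends as $G(x)+\kappa(y)$, where $|\kappa''|$ decreases from $a\Gamma$ to $\eta$, so slowly that $|\kappa'''|\leq1$, and then stays equal to $\eta$. Let $B$ be as in (b). On $\{|y|\leq y_1\}$, the field $a(B/a+D^2K_0)$ is folded for large $a$, by openness. On the ends, a kernel is spanned by $w=(1,-B_{xy}/\kappa'')$, and it only occurs where $a|G_0''|\leq R+R^2/\eta$. For large $a$, the function $|G_0'''|$ is bounded away from zero at such points, and
\[
|D^3K(w,w,w)|\geq a|G_0'''|-(R/\eta)^3>0 .
\]
This proves (b).

For (c), let $\phi(y)$ be smooth, equal to $0$ for $y\leq0$ and to $2$ for $y\geq1$, with $\phi'>0$ in between. Put $f=a_0(\phi(y)-\cos2\pi x)$, where $a_0>0$ is so small that $B+D^2f$ is positive definite for all $B$ as in (c). Zero is a regular value of $f$. By Lemma~\ref{lem:crease}, if $\delta$ is small and $L_0=\smin(0,f)$, then $B+D^2L_0$ is folded for all these $B$.

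The function $L_0$ vanishes for $y\geq1$, and it is a function $G_1(x)$ for $y\leq0$. Put $J=[-R,-1/R]$. Taking $B=\beta\,dx^2+dy^2$ shows that $G_1''$ has no critical value in $J$. It has mean zero, and its minimum tends to $-\infty$ as $\delta\to0$. So we may assume that $G_1$ is $J$-regular.

Let $p$ and $q$ be the multiplicities of $G$ and $G_1$ with respect to $J$. Rescale $G$ and $K$ by $q$, and rescale $G_1$ and $L_0$ by $p$. All the properties above persist, and both multiplicities become $pq$. For $B$ as in (c) we have $-\det B/B_{yy}\in J$. So Lemma~\ref{lem:isotopy} interpolates from $G$ to $G_1$, and we obtain $L$ by continuing with a translate of $L_0$.
\end{proof}

\section{Induction along a flag of foliations}\label{sec:flag}

Let $W=[-1,1]\times\T^{n-1}$, with coordinates $(z_1,\dots,z_n)$, and fix a Hessian operator on $W$. Let $V_k$ be the span of $\del_{z_1},\dots,\del_{z_k}$. We say that a field of quadratic forms is \emph{$k$-folded} if its restriction to each leaf of $V_k$ is folded.

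\subsection{Rapid oscillations}

Let $\ell\colon V\to\R^d$ be a surjective linear map, and let $P$ be a quadratic form on $V$ which is non-degenerate on $\ker\ell$. Then $\ell$ identifies the $P$-orthogonal complement of $\ker\ell$ with $\R^d$. The restriction of $P$ to this complement is thus a form $P^\ell$ on $\R^d$, which we call the \emph{reduced form}. If $P$ is positive definite, so is $P^\ell$.

For any form $P'$ on $\R^d$, the kernel of $P+\ell^*P'$ lies in this complement. Consequently
\begin{equation}\label{eq:kernel}
0\neq w\in\ker(P+\ell^*P')\quad\Longrightarrow\quad 0\neq\ell w\in\ker(P^\ell+P').
\end{equation}

In the next lemma, $Y$ is one of the groups $\T$ and $\T\times\R$, and $N$ runs through a sequence of integers tending to infinity.

\begin{lem}\label{lem:rapid}
Let $p_N\to p$ in $W$. Let $f_N$ be functions whose $3$-jets at $p_N$ converge to the $3$-jet of a function $f$ at $p$. Let $\Phi\colon Y\to\R$ be smooth, and let $\psi$ be a smooth map from a neighbourhood of $p$ to $Y$ such that the points $N\psi(p_N)$ stay in a compact set. Assume that
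\begin{itemize}
\item the restriction $\ell$ of $d\psi_p$ to $V_k$ is surjective,
\item the restriction $P$ of $A_f(p)$ to $V_k$ is non-degenerate on $\ker\ell$,
\item the field $P^\ell+D^2\Phi$ on $Y$ is folded.
\end{itemize}
Put $h_N=f_N+N^{-2}\Phi(N\psi)$. Then $A_{h_N}$ is $k$-folded at $p_N$ for all large $N$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are unit vectors $w_N$ in the kernel of $A_{h_N}(p_N)|_{V_k}$ with $(\del_{w_N}A_{h_N})(w_N,w_N)=0$. We may assume that $w_N\to w$ and $N\psi(p_N)\to q$. At $p_N$, the $1$-jet of $h_N$ converges to that of $f$ at $p$, and the $2$-jet is bounded. So the term $Q(z,h_N,dh_N)$ converges and has bounded derivative. The chain rule gives
\begin{gather*}
A_{h_N}(p_N)|_{V_k}\longrightarrow P+\ell^*D^2\Phi(q),\\
N^{-1}(\del_{w_N}A_{h_N})(w_N,w_N)\longrightarrow D^3\Phi(q)(\ell w,\ell w,\ell w).
\end{gather*}
By \eqref{eq:kernel}, $\ell w$ is a non-zero vector in the kernel of $P^\ell+D^2\Phi(q)$, and $D^3\Phi(q)$ vanishes on it. This contradicts the last assumption.
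\end{proof}

\subsection{Filling a thickened torus}

\begin{prop}\label{prop:filling}
Let $h$ be a smooth function on $W$ such that $A_h$ is positive definite along $\del W$. Then $h$ is a $C^1$-limit of functions $h'$, each equal to $h$ near $\del W$, such that $A_{h'}$ is folded.
\end{prop}

\begin{proof}
We make $A_h$ successively $1$-folded, $2$-folded, and so on up to $n$-folded, by $C^1$-small changes supported in the interior of $W$. Before each change we choose a rational number $b\in(0,1)$ such that $A_h$ is positive definite on $\{|z_1|\geq b\}$.

\emph{Step 1: the first direction.}
Let $R\geq1$ bound $|A_h(\del_{z_1},\del_{z_1})|$. Take $G$ as in Proposition~\ref{prop:models}(a), translated so that $G''(0)>0$. Let $N$ be large, with $Nb\in\Z$. Extend the function $N^{-2}G(Nz_1)$ smoothly from $[-b,b]$ to $[-1,1]$, so that its second derivative is bounded independently of $N$, is non-negative for $|z_1|\geq b$, and vanishes for $|z_1|\geq b+1/N$. This extension is $O(1/N)$ in $C^1$. Multiply it by a fixed cut-off function, equal to $1$ near $[-b,b]$ and to $0$ near $\pm1$, and add it to $h$.

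On $\{|z_1|\geq b\}$, the new field is at least $A_h-O(1/N)$, so it is positive definite. On $\{|z_1|\leq b\}$ it is $1$-folded for large $N$, by compactness and Lemma~\ref{lem:rapid} with $\Phi=G$ and $\psi=z_1\bmod1$.

From now on we assume that $A_h$ is $k$-folded, where $1\leq k<n$, and we make it $(k+1)$-folded. We write $x=z_{k+1}\in\T$, and we write $A^k_h$ for the matrix of $A_h$ on $V_k$.

\emph{Step 2: replacing the old folds by jumps.}
The set $\Sigma=\{\det A_h^k=0\}$ is a compact subset of $\{|z_1|<b\}$. Along $\Sigma$, zero is a simple eigenvalue of $A^k_h$. It extends to a smooth simple eigenvalue $s$ on a neighbourhood $U\subset\{|z_1|<b\}$ of $\Sigma$. If $w\in V_k$ is a unit eigenvector for $s$, then $ds(w)=(\del_wA_h)(w,w)$, which is non-zero along $\Sigma$. After shrinking $U$, both $|ds(w)|$ and the product $\Pi$ of the other eigenvalues are bounded away from zero on $U$.

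Let $\chi$ have compact support in $U$ and be equal to $1$ near $\Sigma$. For small $\eta>0$, put
\[
h_\pm=h\pm\eta\,\chi\,s^2/2,\qquad W_\pm=W\setminus\{p\in U:\pm s(p)<0\}.
\]
We claim that $A^k_{h_\pm}$ is non-degenerate on the compact set $W_\pm$. Away from $\Sigma$ this is clear. Near $\Sigma$ we have $A^k_{h_\pm}=A_h^k\pm\eta\,ds^2+O(\eta|s|)$, so that
\[
\det A^k_{h_\pm}=\Pi\cdot\bigl(s\pm\eta\,ds(w)^2+O(\eta|s|)\bigr).
\]
This is non-zero when $\pm s\geq0$ and $\eta$ is small. We fix such an $\eta$, as small as we wish.

\emph{Step 3: inserting the models.}
We shall use three compact families of reduced forms. All of them are obtained from forms on $V_{k+1}$.
\begin{itemize}
\item[(a)] At points of $W_\pm$, reduce $A_{h_\pm}$ by $\ell=dx$. This is possible by Step~2, since $\ker\ell=V_k$. The reduced form is a number.
\item[(b)] At points of $\Sigma$, reduce $A_h$ by $\ell=(dx,ds)$. This map is surjective, and its kernel is a complement of $w$ in $V_k$. So $A_h$ is non-degenerate on it. The vector $w$ is orthogonal to all of $V_k$, and $\ell w$ is vertical. Hence the reduced form $B$ has $B_{yy}=0$.
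\item[(c)] At points of $\{|z_1|=b\}$, reduce $A_h$ by $\ell=(dx,d|z_1|)$. This map is surjective because $k\geq1$. The reduced form is positive definite.
\end{itemize}
Choose $R$ so large that these families satisfy the bounds in the corresponding parts of Proposition~\ref{prop:models}. Take $G,K,L,y_0$ from that proposition, for our $\eta$ and $R$. For a large integer $N$, define
\[
h_N=\begin{cases}
h+N^{-2}G(Nx)+N^{-2}\chi\cdot\bigl(K(Nx,Ns)-G(Nx)\bigr)&\text{if }|z_1|\leq b,\\[2pt]
h+N^{-2}L\bigl(Nx,N(|z_1|-b)\bigr)&\text{if }|z_1|\geq b.
\end{cases}
\]
This function is smooth and equals $h$ near $\del W$. The function $K-\eta\,y|y|/2$ has bounded first derivatives. Therefore $h_N$ converges in $C^1$ to $h+\eta\,\chi\,s|s|/2$, which is $O(\eta)$-close to $h$ in $C^1$.

\emph{Step 4: verification.}
Suppose that, for infinitely many $N$, the field $A_{h_N}$ fails to be $(k+1)$-folded at some point $p_N$. Then $|z_1(p_N)|\leq b+y_0/N$, because elsewhere $A_{h_N}=A_h$ is positive definite. After passing to a subsequence, $p_N$ converges to a point $p$, and one of the following cases holds for all $N$. In each of them we contradict Lemma~\ref{lem:rapid}.

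If $|z_1(p_N)|\geq b$, then $|z_1(p)|=b$. We apply the lemma with $f_N=h$, $\Phi=L$ and $\psi=(x,|z_1|-b)$, using (c).

If $p_N$ is in the support of $\chi$ and $|Ns(p_N)|\leq y_0$, then $p\in\Sigma$ and $\chi=1$ near $p$. We apply the lemma with $f_N=h$, $\Phi=K$ and $\psi=(x,s)$, using (b).

In the remaining case we may assume that all $p_N$ lie in $W_+$, or that all lie in $W_-$. The form of $K$ on its ends shows that, near $p_N$,
\[
h_N=f_N+N^{-2}G(Nx),\qquad f_N=h_\pm+\chi\cdot(a_1s/N+a_2/N^2),
\]
where $a_1$ and $a_2$ are constants. Here $f_N\to h_\pm$ smoothly and $p\in W_\pm$. We apply the lemma with $\Phi=G$ and $\psi=x$, using (a).

So $A_{h_N}$ is $(k+1)$-folded for large $N$. This completes the induction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:hessian}}

We use the following case of \'Alvarez-Gavela's holonomic approximation lemma for $l$-holonomic sections \cite{AG1}, namely the case of real functions with $r=2$ and $l=1$.

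\begin{thm}[\'Alvarez-Gavela]\label{thm:AG}
Let $X$ be a polyhedron of positive codimension in a closed manifold $M$. Let $\theta$ be a section of the bundle of $2$-jets of functions on $M$, whose underlying $1$-jet is that of a function $h$. Then there are a diffeomorphism $\phi$ of $M$ and a smooth function $\hat h$ on $M$ such that $\hat h$ is $C^1$-close to $h$ on all of $M$, and the $2$-jet of $\hat h$ is $C^0$-close to $\theta$ on some neighbourhood of $\phi(X)$. Both approximations can be made arbitrarily good.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Let $h\in C^\infty(M)$. A Hessian operator identifies the $2$-jets above a given $1$-jet with quadratic forms. So there is a section $\theta$ above the $1$-jet of $h$ which corresponds to a Riemannian metric. Apply Theorem~\ref{thm:AG} to $\theta$ and to the $(n-1)$-skeleton $X$ of a smooth triangulation. After a $C^1$-small change of $h$, the field $A_h$ is positive definite near $\phi(X)$.

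The complement of $\phi(X)$ is a finite disjoint union of open sets diffeomorphic to $\R^n$. In each of them, the set $Z$ where $A_h$ is not positive definite is compact. The torus $\T^{n-1}$ embeds in $\R^n$ as a two-sided hypersurface, so $W$ embeds in $\R^n$. Dilating about an interior point, we get a copy of $W$ whose interior contains $Z$. In the coordinates of $W$, the given operator is still a Hessian operator. Applying Proposition~\ref{prop:filling} to each of these disjoint copies proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Since the immersion is two-sided, it extends to an immersion of $M\times\R$. Pull back the Euclidean or round metric, and let $r$ be the coordinate on $\R$. For $h\in C^\infty(M)$, let $A_h$ be the restriction of $\nabla d(h-r)$ to the graph of $h$, viewed as a field of forms on $M$. This is a Hessian operator, and $A_h$ is a nowhere vanishing multiple of the second fundamental form of the graph. By Theorem~\ref{thm:hessian}, there are arbitrarily $C^1$-small functions $h$ for which this form is folded.

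In $\R^{n+1}$, the differential of the Gauss map is the shape operator up to sign. So its Jacobian has non-zero derivative along its kernel at each singular point, and this characterizes folds. In $\RP^{n+1}$, write the hypersurface locally as the graph of a function $f$ in an affine chart. The second fundamental form is a nowhere vanishing multiple of $D^2f$, so the dual front has only cuspidal edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gradient}]
Cut off the function outside a neighbourhood of the compact set, and regard it as a function on a large flat torus. Apply Theorem~\ref{thm:hessian} with $A_h=D^2h$. Being folded is an open condition, so any polynomial which is sufficiently $C^3$-close to the result on the compact set has the required property.
\end{proof}

\section{One-sided hypersurfaces}\label{sec:onesided}

\subsection{An obstruction in real $K$-theory}

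A field $A$ of quadratic forms on $S^n$ is \emph{odd} if $A_{-x}=-A_x$ as forms on $x^\perp$. The use of Clifford multiplication in the next proof is borrowed from Adams, Lax and Phillips \cite{ALP}.

\begin{prop}\label{prop:odd}
For $n\geq3$ there is no odd folded field of quadratic forms on $S^n$.
\end{prop}

\begin{proof}
Suppose that $A$ is such a field, and let $\Sigma$ be the set where it degenerates. For $x\in\Sigma$, let $w(x)$ be the unit kernel vector with $(\del_wA)(w,w)>0$. The antipodal map acts by $-1$ both on tangent vectors and on $A$. Hence $w(-x)=w(x)$ in $\R^{n+1}$.

Put $d=n+2$. Let $\mathbf A(x)$ be the symmetric matrix of the form
\[
(v,r)\longmapsto A_x\bigl(v-\langle v,x\rangle x\bigr)+2r\langle v,x\rangle
\]
on $\R^{n+1}\times\R=\R^d$. It is odd in $x$, and its kernel is $\ker A_x$. Let $\lambda_1\leq\dots\leq\lambda_d$ be its eigenvalues, and let $\Delta$ be the diagonal matrix with these entries. We have $\lambda_i(-x)=-\lambda_{d+1-i}(x)$. The set $\Sigma$ is the disjoint union of the compact sets $\{\lambda_i=0\}$. Near each of them $\lambda_i$ is simple, and $w$ extends to a continuous unit eigenvector for $\lambda_i$ with $w(-x)=w(x)$. We extend $\mathbf A$ and $\Delta$ to $\R^{n+1}$ as positively homogeneous functions of degree $1$.

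For $y\in\R^7$, let $c(y)$ be multiplication by the imaginary octonion $y$ on $\R^8$. It is skew-symmetric, and $c(y)^2=-|y|^2$. On $S^{n+7}\subset\R^{n+1}\times\R^7$, consider the two families of matrices
\[
\mathbf A(x)\otimes1+1\otimes c(y)\qquad\text{and}\qquad\Delta(x)\otimes1+1\otimes c(y).
\]
Both are invertible outside $\Sigma\times\{0\}$. Let $\LL$ be the tautological line bundle on $\RP^{n+7}$. The first family descends to a bundle map $E\to E\otimes\LL$, where $E$ is trivial of rank $8d$. The second descends to a bundle map $E'\to E'\otimes\LL$, where $E'$ is associated with the involution of $\R^d\otimes\R^8$ which reverses the order of the basis $e_1,\dots,e_d$.

Near $\{\lambda_i=0\}\times\{0\}$, each family is the direct sum of an isomorphism and of the map $\lambda_i+c(y)$. This map acts on $w\otimes\R^8$ in the first case and on $e_i\otimes\R^8$ in the second. Since $w$ is even, the identification $w\mapsto e_i$ descends to $\RP^{n+7}$. By excision for difference classes \cite{ABS}, the two bundle maps define the same element of $KO(\RP^{n+7})$. In other words,
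\[
[E](1-[\LL])=[E'](1-[\LL]).
\]

Write $d=2k+\epsilon$ with $\epsilon\in\{0,1\}$. Then $[E']=8k(1+[\LL])+8\epsilon$. Since $[\LL]^2=1$, we obtain
\[
16k\,(1-[\LL])=0 .
\]
By Adams \cite[Theorem~7.4]{Ad}, the order of $1-[\LL]$ in $KO(\RP^{l})$ is $2^{\varphi(l)}$, where $\varphi(l)$ is the number of integers in $[1,l]$ congruent to $0,1,2$ or $4$ modulo $8$. We have $\varphi(l+8)=\varphi(l)+4$ and $2^{\varphi(l)}\geq l+1$. So for $l=n+7$ this order is at least $16n$. It follows that $n\leq k\leq(n+2)/2$, that is, $n\leq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:onesided}}

The normal bundle of a one-sided immersion of $\RP^n$ is the non-trivial line bundle. Its second fundamental form therefore lifts to an odd field on $S^n$, which is folded if the dual front has only cuspidal edges.

Next, let $h$ be the support function of a projective hedgehog, and let $H$ be its homogeneous extension of degree $1$. The hedgehog is the map $\nabla H\colon S^n\to\R^{n+1}$. Its differential is given by the odd field $D^2H(x)|_{x^\perp}$. Locally, and up to a reflection, the hedgehog is the front dual to the graph of the restriction of $H$ to an affine hyperplane. So this field is folded if the hedgehog has only cuspidal edges.

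For $n\geq3$, both cases are excluded by Proposition~\ref{prop:odd}.\qed

\end{document}
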